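\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}[section]

\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}_n}
\newcommand{\Wp}{W^{(p)}}
\newcommand{\K}{\overline{K}}

\begin{document}

\title[Kolmogorov's law as a finite-sample bound]{Kolmogorov's limit law as a finite-sample bound, by way of scale functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $D_n$ be the uniform distance between a distribution function and the empirical distribution function of a sample of size $n$. We prove that
$$
\p \left( \sqrt{n} D_n > \lambda \right) < 2 \sum_{m \geq 1} (-1)^{m-1} \ee^{-2 m^2 \lambda^2}
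$$
for every $n \geq 1$ and every $\lambda \geq 0.82$. The right-hand side is Kolmogorov's limit, so this sharpening of Massart's inequality is the best bound that does not depend on $n$. The proof inverts a potential measure written with scale functions, and it also gives an exact formula for the defect in the one-sided inequality. It follows that Kolmogorov's asymptotic test is conservative at every sample size and every level up to $1/2$. Some lower bound on $\lambda$ is necessary.
\end{abstract}

\maketitle

\textit{Keywords:} Kolmogorov--Smirnov statistic; Dvoretzky--Kiefer--Wolfowitz inequality; Spectrally negative L\'evy processes; Scale functions; Potential measures

\tableofcontents

\section{Introduction}

Kolmogorov's theorem \cite{kolmogorov} describes the largest deviation of an empirical distribution function. Let $F_n$ be the empirical distribution function of $n$ independent observations with a continuous distribution function $F$, and set
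$$
D_n^+ = \sup_x \left( F_n(x) - F(x) \right), \quad D_n^- = \sup_x \left( F(x) - F_n(x) \right), \quad D_n = D_n^+ \vee D_n^- .
$$
The joint law of these variables does not depend on $F$ and, for $\lambda > 0$,
$$
\lim_{n \to \infty} \p \left( \sqrt{n} D_n > \lambda \right) = \K(\lambda) := 2 \sum_{m \geq 1} (-1)^{m-1} \ee^{-2 m^2 \lambda^2} .
$$
The corresponding limit for $D_n^+$, namely $\ee^{-2\lambda^2}$, is due to Smirnov \cite{smirnov}.

Much work has gone into turning these limits into inequalities. Dvoretzky, Kiefer and Wolfowitz \cite{dkw} bounded both probabilities by $C \ee^{-2\lambda^2}$ with an unspecified $C$, and Birnbaum and McCarty \cite{bm} conjectured that
\begin{equation}\label{E:one}
\p \left( \sqrt{n} D_n^+ > \lambda \right) \leq \ee^{-2\lambda^2} .
\end{equation}
Massart \cite{massart} proved \eqref{E:one} whenever its right-hand side is at most $1/2$, and deduced that
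\begin{equation}\label{E:massart}
\p \left( \sqrt{n} D_n > \lambda \right) \leq 2 \ee^{-2\lambda^2} .
\end{equation}
Reeve \cite{reeve} then used a martingale to obtain \eqref{E:one} for all $\lambda$, with an additional factor $\exp(-4\lambda^4/(9n))$. Variance-dependent versions with unspecified constants can be found in \cite{bartl}. Inequalities of this kind are not automatic: for two samples of equal size $n$, the analogue of \eqref{E:massart} is false when $n < 458$, see \cite{wd}.

Thus Smirnov's limit is an upper bound at every sample size. We ask whether the same is true of Kolmogorov's limit, that is, whether
\begin{equation}\label{E:question}
\p \left( \sqrt{n} D_n > \lambda \right) \leq \K(\lambda) \quad \text{for all $n \geq 1$.}
\end{equation}
Tables of the exact distribution, which go back to the time of Birnbaum \cite{birnbaum}, point to \eqref{E:question} at the usual significance levels. Asymptotic expansions (see \cite{pg}) give the inequality for fixed $\lambda$ and unspecified large $n$. To our knowledge, \eqref{E:question} has not been proved for any value of $\lambda$. We prove it for all $\lambda \geq 0.82$. It fails at $\lambda = 0.52$, and we do not locate the exact threshold between these two numbers.

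\subsection{The Kolmogorov test}

For $\alpha \in (0,1)$, define $\lambda_\alpha$ by $\K(\lambda_\alpha) = \alpha$. The asymptotic test of level $\alpha$ rejects $F$ when $\sqrt{n} D_n > \lambda_\alpha$, and \eqref{E:question} at $\lambda = \lambda_\alpha$ says that its true level never exceeds $\alpha$. This cannot be obtained by doubling a one-sided bound, as \eqref{E:massart} was, because
$$
\lim_{n \to \infty} 2 \p \left( \sqrt{n} D_n^+ > \lambda \right) = 2 \ee^{-2\lambda^2} > \K(\lambda) .
$$
The paths that cross both boundaries have to be counted, with an error smaller than the margin in \eqref{E:one}, which is of order $n^{-1/2}$.

Our inversion formula uses standard tools that also appear in Gu\'erin and Renaud \cite{gr}. They study an occupation time of a spectrally negative L\'evy process at a fixed date by keeping track of the terminal position, taking a Laplace transform in time, and expressing the result through scale functions and an exponential change of measure. Keeping the terminal position gives access to bridges. Here the bridge is that of a compensated Poisson process, and $\{\sqrt{n} D_n \leq \lambda\}$ is the event that it spends no time outside an interval. The killing rate is therefore infinite, and the transform we need is a classical potential measure. After the change of measure it can be inverted term by term. In the resulting formula, the margin in \eqref{E:one} is a sum of squares and the multiple crossings are controlled by convexity.

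Section~\ref{S:background} collects what we need about the compensated Poisson process. Section~\ref{S:main} contains the inversion and states our two theorems, which are proved in the Appendix. Section~\ref{S:test} treats the test and the small values of $\lambda$.

\section{The compensated Poisson process}\label{S:background}

Let $N = \{N_t , t \geq 0\}$ be a Poisson process of rate $1$ and let $X_t = t - N_t$. This is a spectrally negative L\'evy process with Laplace exponent
$$
\psi(\theta) = \log \E \left[ \ee^{\theta X_1} \right] = \theta - 1 + \ee^{-\theta} .
$$
For $p > 0$, let $\Phi(p)$ be the positive root of $\psi(\theta) = p$ and put $\zeta = \ee^{-\Phi(p)}$. As $p$ runs over $(0,\infty)$, $\zeta$ runs over $(0,1)$. Since $p + 1 = \Phi(p) + \zeta$, we have
\begin{equation}\label{E:zeta}
\ee^{-(p+1)} = \zeta \ee^{-\zeta} .
\end{equation}

\subsection{Scale functions}

The scale function $\Wp$ vanishes on $(-\infty,0)$, is continuous on $[0,\infty)$, and has Laplace transform $1/(\psi(\theta) - p)$ for $\theta > \Phi(p)$; see \cite[Chapter 8]{kyprianou}.

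Let $V_1, V_2, \dots$ be independent and uniform on $(0,1)$. Set $S_0 = 0$, $S_k = V_1 + \dots + V_k$ and, for $x \geq 0$,
$$
\nu_x = \min \{ k \geq 1 \colon S_k > x \} \quad \text{and} \quad R_x(\zeta) = \E \left[ \zeta^{\nu_x} \right] .
$$
The function $x \mapsto \sum_{k \geq 0} \zeta^k \p(S_k \leq x)$ is continuous on $[0,\infty)$ and its Laplace transform is
$$
\frac{1}{\theta} \sum_{k \geq 0} \left( \zeta \, \frac{1 - \ee^{-\theta}}{\theta} \right)^k = \frac{1}{\theta - \zeta + \zeta \ee^{-\theta}} = \frac{1}{\psi(\theta + \Phi(p)) - p} .
$$
It is therefore the scale function of $X$ after the exponential change of measure with parameter $\Phi(p)$. As $\{S_k \leq x\} = \{\nu_x > k\}$, we obtain the Pollaczek--Khinchine formula in the form
\begin{equation}\label{E:scale}
\Wp(x) = \ee^{\Phi(p) x} \, \frac{1 - R_x(\zeta)}{1 - \zeta} , \quad x \geq 0 .
\end{equation}

\subsection{The potential measure in an interval}

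For $a, b > 0$, let $T = \inf \{ t > 0 \colon X_t \notin [-a,b] \}$. By \cite[Theorem 8.7]{kyprianou} and a translation, we have on $[-a,b]$
\begin{equation}\label{E:potential}
\int_0^\infty \ee^{-pt} \p \left( X_t \in \dd y , t < T \right) \dd t = \left\{ \frac{\Wp(a) \Wp(b-y)}{\Wp(a+b)} - \Wp(-y) \right\} \dd y .
\end{equation}

\section{Main results}\label{S:main}

Fix $n \geq 1$ and define
$$
q_0 = 1 , \qquad q_k = \prod_{i=0}^{k-1} \left( 1 - \frac{i}{n} \right) , \quad k \geq 1 .
$$
This sequence is nonincreasing, it vanishes for $k > n$, and
\begin{equation}\label{E:q}
q_k - q_{k+1} = \frac{k}{n} \, q_k , \quad k \geq 0 .
\end{equation}
For a power series $G(\zeta) = \sum_{k \geq 0} g_k \zeta^k$, we write $\cL[G] = \sum_{k=0}^n g_k q_k$. In particular, if $G$ is the generating function of a random variable $Z$, then $\cL[G] = \E[q_Z]$.

\subsection{An inversion formula}

Generating functions for the law of $D_n$ have a long history; see \cite{feller,kemperman,durbin}. The next lemma is a rearrangement of such formulas which is suited to inequalities.

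\begin{lemma}\label{L:inversion}
For $a, b > 0$,
$$
\p \left( n D_n^+ \leq a , \, n D_n^- \leq b \right) = \cL \left[ \frac{(1 - R_a)(1 - R_b)}{1 - R_{a+b}} \right] .
$$
\end{lemma}

\begin{proof}
Call the left-hand side $P_n$, set $P_0 = 1$, and let $G$ be the series in brackets. On $\{N_t = j\}$ we have $X_t = t - j$. Hence the measure on the left of \eqref{E:potential} has on $(0,b)$ the density
$$
y \mapsto \sum_{j \geq 0} \ee^{-p(j+y)} \p \left( N_{j+y} = j , \, j + y < T \right) .
$$
It equals $\Wp(a) \Wp(b-y) / \Wp(a+b)$ for almost every $y \in (0,b)$. Letting $y \downarrow 0$ along such points, and using dominated convergence and \eqref{E:scale}, we get
$$
\sum_{j \geq 0} \ee^{-pj} \p \left( N_j = j , \, j < T \right) = \frac{\Wp(a) \Wp(b)}{\Wp(a+b)} = \frac{G(\zeta)}{1 - \zeta} .
$$
Given $N_j = j \geq 1$, the process $\{X_{js} , 0 \leq s \leq 1\}$ has the law of $\{j(s - F_j(s)) , 0 \leq s \leq 1\}$ for a uniform sample. It ends at the interior point $0$, so $j < T$ exactly when it stays in $[-a,b]$. Thus $\p(N_j = j , j < T) = \ee^{-j} j^j P_j / j!$ and, by \eqref{E:zeta},
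$$
\sum_{j \geq 0} \frac{j^j}{j!} P_j z^j = \frac{G(\zeta)}{1 - \zeta} , \qquad z = \zeta \ee^{-\zeta} .
$$
Both sides are analytic near $\zeta = 0$, and $\dd z / z = (1 - \zeta) \dd \zeta / \zeta$. Cauchy's formula on a small circle gives
$$
\frac{n^n}{n!} P_n = \frac{1}{2 \pi \mathrm{i}} \oint G(\zeta) \frac{\ee^{n\zeta}}{\zeta^{n+1}} \dd \zeta = \sum_{k=0}^n g_k \frac{n^{n-k}}{(n-k)!} = \frac{n^n}{n!} \cL[G] . \qedhere
$$
\end{proof}

\subsection{Comparison with the limit laws}

We allow the two boundaries to differ. For $\lambda_1, \lambda_2 > 0$, put $\lambda = (\lambda_1 + \lambda_2)/2$ and
\begin{equation}\label{E:doob}
\K(\lambda_1,\lambda_2) = \sum_{j \geq 0} \left( \ee^{-2(2j\lambda + \lambda_1)^2} + \ee^{-2(2j\lambda + \lambda_2)^2} - 2 \ee^{-2(2j+2)^2 \lambda^2} \right) .
\end{equation}
This is the probability that a standard Brownian bridge leaves $[-\lambda_2,\lambda_1]$, see \cite{doob}, and $\K(\lambda,\lambda) = \K(\lambda)$.

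\begin{theorem}\label{T:main}
Let $n \geq 1$, $\lambda_1, \lambda_2 \geq 0.82$ and $\lambda = (\lambda_1 + \lambda_2)/2$. Then
$$
\p \left( \sqrt{n} D_n^+ > \lambda_1 \ \text{or} \ \sqrt{n} D_n^- > \lambda_2 \right) \leq \K(\lambda_1,\lambda_2) - \frac{\ee^{-2\lambda^2}}{30 \sqrt{n}} .
$$
In particular, \eqref{E:question} holds, with strict inequality, for every $\lambda \geq 0.82$.
\end{theorem}

The proof rests on an exact expression for the margin in \eqref{E:one}.

\begin{theorem}\label{T:defect}
For $n \geq 1$ and $x \geq 0$,
$$
\p \left( n D_n^+ > x \right) = \ee^{-2x^2/n} \left( 1 - \varepsilon_n(x) \right) ,
$$
where
\begin{equation}\label{E:eps}
\varepsilon_n(x) = \frac{1}{n} \sum_{k=1}^n \frac{q_k}{k} \, \E \left[ (k - 2 S_k)^2 \, \ee^{2 S_k^2 / n} ; S_k \leq x \right] .
\end{equation}
\end{theorem}

This identity shows that $\sqrt{n} D_n^+$ is below its limit in the hazard rate order, which is stronger than \eqref{E:one}.

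\begin{corollary}\label{C:hazard}
For $n \geq 1$ and $0 \leq \lambda \leq \lambda'$,
$$
\p \left( \sqrt{n} D_n^+ > \lambda' \right) \leq \ee^{-2(\lambda'^2 - \lambda^2)} \, \p \left( \sqrt{n} D_n^+ > \lambda \right) .
$$
\end{corollary}

\begin{proof}
The integrands in \eqref{E:eps} are nonnegative, so $\varepsilon_n$ is nondecreasing.
\end{proof}

\begin{remark}
\begin{enumerate}
\item Taking $\lambda = 0$ in Corollary~\ref{C:hazard} recovers the theorem of Massart and Reeve, which is not used in our proofs. A margin of order $n^{-1/2}$ already appears in the course of Massart's proof, for a restricted range of $n$ and $\lambda$.
\item For $n = 1$ and $x \leq 1$, Theorem~\ref{T:defect} reads
$$
(1 - x) \ee^{2x^2} = 1 - \int_0^x (1 - 2y)^2 \ee^{2y^2} \dd y ,
$$
as can be checked by differentiation.
\end{enumerate}
\end{remark}

\section{Level of the Kolmogorov test}\label{S:test}

\subsection{General case}

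In this subsection, $F$ need not be continuous.

\begin{corollary}\label{C:test}
Let $0 < \alpha \leq 1/2$. For every $n \geq 1$ and every distribution function $F$,
$$
\p \left( \sup_x |F_n(x) - F(x)| > \frac{\lambda_\alpha}{\sqrt{n}} \right) < \alpha .
$$
No constant smaller than $\lambda_\alpha$ has this property.
\end{corollary}

\begin{proof}
Write the observations as $F^{-1}(U_i)$, with $U_i$ uniform. Then $F_n = G_n \circ F$, where $G_n$ is the empirical distribution function of the $U_i$, and $\sup_x |F_n(x) - F(x)| \leq \sup_{0 \leq s \leq 1} |G_n(s) - s|$. So it suffices to consider a continuous $F$. Since
$$
\K(0.82) \geq 2 \ee^{-1.3448} - 2 \ee^{-5.3792} > 0.51 ,
$$
we have $\lambda_\alpha > 0.82$, and Theorem~\ref{T:main} applies. The last assertion follows from Kolmogorov's theorem, because $\K$ is strictly decreasing.
\end{proof}

Equivalently, the band $F_n \pm \lambda_\alpha / \sqrt{n}$ covers $F$ with probability greater than $1 - \alpha$. It is strictly narrower than the band given by \eqref{E:massart}, although at conventional levels the numerical difference is very small.

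\subsection{Particular case of small deviations}

Inequality \eqref{E:question} cannot hold for all $\lambda$. When $F$ is continuous, $F_n - F$ has jumps of size $1/n$, so $D_n \geq 1/(2n)$. For $0 < \lambda < 1/(2\sqrt{n})$, we then have $\p(\sqrt{n} D_n > \lambda) = 1 > \K(\lambda)$. Moreover, $D_1$ is uniform on $(1/2,1)$, and the first three terms of the alternating series give
$$
\K(0.52) < 0.951 < 0.96 = \p(D_1 > 0.52) .
$$
Hence the constant $0.82$ in Theorem~\ref{T:main} cannot be lowered to $0.52$. The range which we leave undecided concerns only significance levels above $1/2$.

\appendix

\section{Technical results}

We denote by $f_k$ the density of $S_k$. The first lemma gathers elementary facts from renewal theory.

\begin{lemma}\label{L:renewal}
\begin{enumerate}
\item[(i)] For $k \geq 1$ and almost every $x > 0$, $\p(\nu_x = k) = (1 - x/k) f_k(x)$.
\item[(ii)] For $x \geq 0$, $\E[\nu_x] \leq 2x + 1$.
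\item[(iii)] For $x, y \geq 0$ and every probability generating function $G$,
$$
\cL[G R_x R_y] \leq \cL[G R_{x+y}] .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For a measurable $h \geq 0$,
\begin{multline*}
\int_0^\infty h(x) \p(S_{k-1} \leq x < S_k) \dd x = \E \left[ \int_0^1 h(S_{k-1} + v) (1 - v) \dd v \right] \\
= \E \left[ h(S_k) (1 - V_k) \right] = \E \left[ h(S_k) (1 - S_k / k) \right] ,
\end{multline*}
where the last step uses the exchangeability of $V_1, \dots, V_k$.

(ii) The mean is finite because $\p(S_k \leq x) \leq x^k / k!$. Given $\nu_x = k$ and $S_{k-1}$, the overshoot $S_k - x$ is uniform on $(0, 1 + S_{k-1} - x) \subset (0,1)$. Its mean is thus at most $1/2$, and Wald's identity gives $\E[\nu_x]/2 \leq x + 1/2$.

(iii) Restart the walk at time $\nu_x$, and let $\nu'$ be the number of further steps that it needs to gain more than $y$. Then $\nu'$ is independent of $\nu_x$, it has the law of $\nu_y$, and $\nu_x + \nu' \geq \nu_{x+y}$. The claim follows because $(q_k)$ is nonincreasing.
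\end{proof}

The second lemma is a form of Jensen's inequality for the sequence $(q_k)$, which is convex beyond $\sqrt{n}$.

\begin{lemma}\label{L:jensen}
Let $s \geq 3\sqrt{n} + 1$, and let $Z$ take values in $\{0,1,2,\dots\}$ with $\E[Z] \leq s$. Then
$$
\E[q_Z] \geq \exp \left( - \frac{(s - 1/2)^2}{2n} \right) \left( 1 - \frac{s^3}{6 n^2} - \frac{s^4}{8 n^3} \right) .
$$
\end{lemma}

\begin{proof}
If $s > n$, the last factor is at most $1 - 7s/24$, which is negative since $s \geq 4$. So assume $s \leq n$ and let $j = \lfloor s \rfloor$. Then $3\sqrt{n} \leq j \leq n$. Put $d_k = q_k - q_{k+1} = k q_k / n$ and $\ell(x) = q_j - d_j (x - j)$.

We claim that $q_k \geq \ell(k)$ for every integer $k \geq 0$. By \eqref{E:q},
$$
d_{k+1} - d_k = q_k (n - k^2 - k) / n^2 .
$$
So $(d_k)$ is first nondecreasing and then nonincreasing, and $j$ lies in the second part. The sequence $e_k = q_k - \ell(k)$ has increments $e_{k+1} - e_k = d_j - d_k$. It is therefore nondecreasing on an initial segment, then nonincreasing until it reaches $e_j = 0$, and nondecreasing afterwards. It remains to check that $e_0 \geq 0$. With $w = j^2/n \geq 9$, and since $j - 1 \geq 2j/3$,
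$$
\ell(0) = q_j (1 + w) \leq \ee^{-j(j-1)/(2n)} (1 + w) \leq \ee^{-w/3} (1 + w) \leq 10 \ee^{-3} < 1 .
$$
This proves the claim.

As $\ell$ is affine and nonincreasing, we deduce that
$$
\E[q_Z] \geq \ell(s) = \prod_{i=0}^{j} (1 - u_i) ,
$$
where $u_i = i/n$ for $i < j$ and $u_j = (s - j) j / n$. These numbers belong to $[0,1]$ and satisfy
$$
\sum_{i=0}^j u_i = \frac{(s - 1/2)^2 - (s - j - 1/2)^2}{2n} , \qquad \sum_{i=0}^j u_i^l \leq \int_0^s \left( \frac{y}{n} \right)^l \dd y \quad (l = 2,3) .
$$
For $u \in [0,1]$, the number $(1-u)\ee^u$ lies in $[0,1]$ and
$$
1 - (1 - u) \ee^u = \sum_{l \geq 2} \frac{l - 1}{l!} u^l \leq \frac{u^2}{2} + \frac{u^3}{2} .
$$
Hence $\prod_i (1 - u_i) \ee^{u_i}$ is nonnegative and at least $1 - s^3/(6n^2) - s^4/(8n^3)$. Multiplying by $\exp(-\sum_i u_i)$ gives the result.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{T:defect}}

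Let $H(x) = \p(n D_n^+ > x)$ for $x > 0$. We apply Lemma~\ref{L:inversion} with $a = x$ and $b > n$. The condition $n D_n^- \leq b$ always holds, and $R_b$ and $R_{x+b}$ have no term of degree at most $n$. Therefore
\begin{equation}\label{E:H}
H(x) = \cL[R_x] = \E[q_{\nu_x}] .
\end{equation}
We evaluate this expectation in two ways. By Lemma~\ref{L:renewal}(i), for almost every $x$,
$$
H(x) = \sum_{k=1}^n \frac{q_k}{k} (k - x) f_k(x) .
$$
On the other hand, \eqref{E:q} gives $q_{\nu_x} = \sum_{k \geq \nu_x} k q_k / n$, and $\{\nu_x \leq k\} = \{S_k > x\}$. So
$$
H(x) = \frac{1}{n} \sum_{k=1}^n k q_k \, \p(S_k > x) .
$$
Thus $H$ is absolutely continuous, $H(0+) = q_1 = 1$, and $-n H' = \sum_k k q_k f_k$. Combining the two expressions, we find that, almost everywhere,
$$
- n H'(x) - 4 x H(x) = \sum_{k=1}^n \frac{q_k}{k} \left( k^2 - 4x(k - x) \right) f_k(x) = \sum_{k=1}^n \frac{q_k}{k} (k - 2x)^2 f_k(x) .
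$$
After multiplication by $\ee^{2x^2/n}/n$, the left-hand side is the derivative of $-\ee^{2x^2/n} H(x)$. Integrating from $0$ to $x$ proves the theorem for $x > 0$, and the case $x = 0$ follows by right-continuity. \qed

\subsection{Proof of Theorem~\ref{T:main}}

Put
$$
r = \sqrt{n} , \quad a = \lambda_1 r , \quad b = \lambda_2 r , \quad \rho = \ee^{-2\lambda^2} , \quad \varepsilon = \varepsilon_n(0.82 \, r) ,
$$
and let $P$ be the probability to be bounded. By Lemma~\ref{L:inversion},
\begin{equation}\label{E:images}
P = \sum_{j \geq 0} \cL \left[ R_{a+b}^j \left( R_a + R_b - R_a R_b - R_{a+b} \right) \right] .
\end{equation}
The sum is finite because $R_{a+b}(0) = 0$. We compare it with \eqref{E:doob} term by term.

\medskip
\textbf{Step 1: reduction.} By Lemma~\ref{L:renewal}(iii), \eqref{E:H} and Theorem~\ref{T:defect},
$$
\cL \left[ R_{a+b}^j R_a \right] \leq \cL \left[ R_{j(a+b)+a} \right] \leq \ee^{-2(2j\lambda + \lambda_1)^2} .
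$$
For $j = 0$ we keep the margin: since $\varepsilon_n$ is nondecreasing, $\cL[R_a] \leq \ee^{-2\lambda_1^2} (1 - \varepsilon)$. The same bounds hold with $(b,\lambda_2)$ in place of $(a,\lambda_1)$. Moreover, $\ee^{-2\lambda_1^2} + \ee^{-2\lambda_2^2} \geq 2\rho$, because $x \mapsto \ee^{-2x^2}$ is convex on $[1/2,\infty)$.

By Lemma~\ref{L:renewal}(iii) again, each of the two terms subtracted at index $j$ in \eqref{E:images} is at least $\cL[(R_a R_b)^{j+1}]$. Writing $m = 2j + 2$, we obtain
$$
\K(\lambda_1,\lambda_2) - P \geq 2 \rho \, (\varepsilon - \Delta) , \qquad \Delta := \frac{1}{\rho} \sum_{m = 2,4,\dots} \left( \rho^{m^2} - \cL \left[ (R_a R_b)^{m/2} \right] \right) .
$$
It is therefore enough to prove that
\begin{equation}\label{E:goal}
r (\varepsilon - \Delta) \geq 1/60 .
\end{equation}

\medskip
\textbf{Step 2: a lower bound for $\varepsilon$.} Take $x = 0.82 \, r$ in \eqref{E:eps} and bound the exponential below by $1$. The variable $k - 2S_k$ is symmetric with variance $k/3$. If $k \leq 2x$, the event $\{S_k \leq x\}$ contains $\{S_k \leq k/2\}$, so the expectation in \eqref{E:eps} is at least $k/6$. If $k \leq x$, the event is certain and the expectation is at least $k/3$. Since $1.4 \, r \leq 2x$,
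\begin{equation}\label{E:epslower}
\varepsilon \geq \frac{1}{6n} \Bigg( \sum_{1 \leq k \leq 1.4 r} q_k + \sum_{1 \leq k \leq 0.82 r} q_k \Bigg) .
\end{equation}
From $q_k \geq 1 - k(k-1)/(2n)$ we get $\sum_{1 \leq k \leq cr} q_k \geq (c - c^3/6) r - 1$ for every $c > 0$. The values of $c - c^3/6$ at $c = 1.4$ and $c = 0.82$ exceed $0.942$ and $0.728$. Hence
\begin{equation}\label{E:epsbound}
r \varepsilon \geq 0.278 - \frac{1}{3r} .
\end{equation}

\medskip
\textbf{Step 3: two upper bounds for $\Delta$.} Let
$$
\Theta = \left( \frac{\lambda}{0.82} \right)^4 \sum_{m = 2,4,\dots} \left( \frac{m}{2} \right)^4 \rho^{m^2 - 1} .
$$
Each function $\lambda^4 \ee^{-2(m^2-1)\lambda^2}$ decreases for $\lambda^2 \geq 1/3$. At $\lambda = 0.82$, the first term of $\Theta$ is $\ee^{-4.0344} < 0.0177$, and the others add up to less than $10^{-6}$. So $\Theta \leq 0.0178$ for all $\lambda \geq 0.82$. Since $\cL[(R_a R_b)^{m/2}] \geq 0$, a first bound is
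\begin{equation}\label{E:delta1}
\Delta \leq \Theta \leq 0.0178 .
\end{equation}

For the second bound, note that $(R_a R_b)^{m/2}$ is the generating function of a variable whose mean is at most $s = m(2\lambda r + 1)$, by Lemma~\ref{L:renewal}(ii). As $m \geq 2$, we have $s \geq 3r + 1$, and
$$
\frac{(s - 1/2)^2}{2n} = 2 m^2 \lambda^2 + \frac{m(2m-1)\lambda}{r} + \frac{(2m-1)^2}{8 r^2} .
$$
We apply Lemma~\ref{L:jensen} and the inequality $\ee^{-u}(1 - v) \geq 1 - u - v$, valid for $u, v \geq 0$. This gives $\cL[(R_a R_b)^{m/2}] \geq \rho^{m^2} (1 - \eta / r)$, where
$$
\eta = m(2m-1)\lambda + \frac{(2m-1)^2}{8r} + \frac{m^3}{6} \left( 2\lambda + \frac{1}{r} \right)^3 + \frac{m^4}{8r} \left( 2\lambda + \frac{1}{r} \right)^4 .
$$
The ratio $\eta / (m\lambda)^4$ is nonincreasing in each of the variables $m \geq 2$, $\lambda$ and $r$. At $(m,\lambda,r) = (2, 0.82, 13)$,
$$
\eta \leq 4.92 + 0.087 + 6.749 + 1.337 < 13.1 .
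$$
So $\eta \leq 13.1 \, (m/2)^4 (\lambda/0.82)^4$ whenever $r \geq 13$, and
\begin{equation}\label{E:delta2}
r \Delta \leq 13.1 \, \Theta < 0.234 \quad \text{for $r \geq 13$.}
\end{equation}

\medskip
\textbf{Step 4: conclusion.} We check \eqref{E:goal} in three cases, noting that $1/60 < 0.017$.

If $n = 1$, then $\varepsilon \geq 1/6$ by \eqref{E:epslower}, and \eqref{E:goal} follows from \eqref{E:de1ta-placeholder}.
```

Correction to the last line above, followed by the remainder of the paper:

```latex
If $n = 1$, then $\varepsilon \geq 1/6$ by \eqref{E:epslower}, and \eqref{E:goal} follows from \eqref{E:delta1}.

If $\sqrt{2} \leq r \leq 13$, then \eqref{E:epsbound} and \eqref{E:delta1} give
$$
r (\varepsilon - \Delta) \geq 0.278 - \frac{1}{3r} - 0.0178 \, r .
$$
The right-hand side is concave in $r$. It exceeds $0.017$ at $r = \sqrt{2}$ and $0.020$ at $r = 13$.

If $r \geq 13$, then \eqref{E:epsbound} and \eqref{E:delta2} give
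$$
r (\varepsilon - \Delta) \geq 0.278 - \frac{1}{39} - 0.234 > 0.018 .
$$
So \eqref{E:goal} holds for every $n \geq 1$, and Theorem~\ref{T:main} is proved. \qed

\end{document}
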